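# Oblivious Relaying for Multiuser Networks: A Short Proof by Rejection Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Tian and Yener determined the capacity region of the primitive multiple access relay channel (PMARC) whose relay does not know the source codebooks. This work gives a simpler, self-contained proof. The relay runs a rejection sampler and sends its stopping time modulo the number of link symbols. The destination scans that residue class until a likelihood crosses a threshold. The error analysis is the law of large numbers and one application of Markov's inequality. It uses no covering lemma, conditional typicality lemma or packing lemma, and there is no compression rate to eliminate. All the outerbounds follow from one expansion of the entropy of the relay message. The proof also covers any number of sources, multicast networks, and the interference relay channel under strong interference.

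## I. Introduction

A relay is called *oblivious* if it must operate without the codebooks of the sources. Reference [2] modeled this by drawing the codebooks at random and disclosing them only to the destination. Reference [3] added time sharing and found the single-source capacity for a *primitive* relay, one that reaches the destination over a separate link of finite capacity. Tian and Yener [1] then obtained the entire capacity region of the PMARC with an oblivious relay, and extended it to several destinations.

The achievability proof in [1] uses generalized compress-and-forward (GCF) and has eight error events. Two are handled by the covering and conditional typicality lemmas, and six by a derivation in [4]. The compression rate is then eliminated. The converse single-letterizes each mutual information in two different ways. Reference [5] treats several relays with conditionally independent observations, using the same kind of scheme or noisy network coding [6]. General methods that avoid the covering lemma are also available. They rest on the output statistics of random binning [7], or on the Poisson matching lemma [8] and its refinement for networks [9]. Reference [10] applies Poisson matching to an oblivious relay with one source and no direct link.

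In this paper, we replace this machinery by an elementary property of rejection sampling: *the accepted sample is independent of the rejected ones and of their number*. As a result, the total score of all the wrong candidates that the decoder meets can be averaged directly. For the converse, we keep the auxiliary random variable of [1] and show that one single-letterization is enough.

The ingredients of the scheme have precedents. Rejection sampling from a shared list is a standard way to simulate a channel [11], and so is clipping the target when its likelihood ratio is large [12]. In the interactive protocol of [13], the receiver looks for the first plausible sample that matches a random hash. Reference [14] combines a variant of rejection sampling with random labels for Wyner-Ziv coding. Reference [15] sends the least significant bits of an importance sampling index in its experiments, while its matching bound is proved for random labels. Threshold decoding goes back to [16]. Our contribution is the analysis through Lemma 1 below and the shortened converse. The capacity results themselves are those of [1].

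Section II fixes the model. Section III proves the PMARC theorem. Section IV deduces the results for several destinations, and Section V concludes.

## II. System Model

We use the model of [1], with sources $\mathcal M=\{1,\dots,M\}$ and destinations $1,\dots,K$. Alphabets are finite and logarithms are to base 2. We write $Z$ and $U$ for the variables called $Y_R$ and $\hat Y_R$ in [1].

Boldface denotes a sequence of length $n$. The symbol $Z^{t-1}$ denotes the letters of $\mathbf Z$ before time $t$, and $Y^{\setminus t}$ denotes the letters of $\mathbf Y$ at all times other than $t$. For $A\subseteq\mathcal M$, let $X_A=(X_i)_{i\in A}$ and $R_A=\sum_{i\in A}R_i$. We abbreviate $X_{\mathcal M}$ to $X$, and do likewise for the messages $W$ and the codebooks $F$.

### A. Encoders

All nodes know a time sharing sequence $\mathbf Q$. The messages $W_i$ are uniform on $\lceil 2^{nR_i}\rceil$ values, and are independent of each other and of $(F,\mathbf Q)$. The codebook $F_i$ contains a codeword $\mathbf X_i(w_i)$ for each message. Given $\mathbf Q=\mathbf q$, all codewords are independent, and those of source $i$ have law $\prod_t p(x_{i,t}|q_t)$. Source $i$ sends $\mathbf X_i=\mathbf X_i(W_i)$.

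### B. Channel

The channel $p(y_1,\dots,y_K,z|x)$ is memoryless. Destination $k$ receives $\mathbf Y_k$ and the relay receives $\mathbf Z$. The transmitted codewords have the same product law for every value of $W$. Therefore,

$$\text{given }\mathbf Q,\text{ the tuples }(X_t,Y_{1,t},\dots,Y_{K,t},Z_t),\ 1\le t\le n,\text{ are independent.}\tag{1}$$

### C. Relay Encoder

The relay sends destination $k$ a message $S_k$ that takes at most $2^{nC_k}$ values. It is a function of $(\mathbf Z,\mathbf Q)$ alone.

### D. Decoders

Destination $k$ uses $(\mathbf Y_k,S_k,F,\mathbf Q)$ to estimate $W$ (multicast) or $W_k$ (unicast). Rates are achievable if the error probability, averaged also over $(F,\mathbf Q)$, can be made to vanish as $n\to\infty$. The capacity region is the closure of the set of achievable rates.

## III. Capacity Region for the PMARC with an Oblivious Relay

Here $K=1$, the destination wants all the messages, and we drop the index $k$.

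### A. Main Result

*Theorem 1 ([1, Theorem 1]):* For $M=2$, the capacity region is the closure of the set of nonnegative rates that satisfy

$$R_A\le I(X_A;UY|X_{A^c}Q),\tag{2}$$

$$R_A\le I(X_A;Y|X_{A^c}Q)+C-I(U;Z|XYQ)\tag{3}$$

for every nonempty $A\subseteq\mathcal M$, under some distribution

$$p(q)\prod_{i\in\mathcal M}p(x_i|q)\;p(y,z|x)\,p(u|z,q).\tag{4}$$

The sets $A=\{1\},\{2\},\{1,2\}$ give the six inequalities of [1]. They are written there as strict inequalities, with the closure left implicit.

We first merge (2) and (3). For $B\subseteq\mathcal M$, let

$$h_B=H(Y|X_BQ),\qquad r_B=I(U;Z|X_BYQ)=H(U|X_BYQ)-H(U|ZQ),$$

where the last equality uses (4). For $B=A^c$ we have $h_B-h_{\mathcal M}=I(X_A;Y|X_BQ)$ and $r_B-r_{\mathcal M}=I(X_A;U|X_BYQ)$. So (2) and (3) together read

$$R_A\le f(A):=\big(h_B+\min\{C,r_B\}\big)-\big(h_{\mathcal M}+r_{\mathcal M}\big),\qquad B=A^c.\tag{5}$$

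The proof needs one lemma.

*Lemma 1:* Let $\pi$ and $\nu$ be distributions on a finite set with $\nu\le J\pi$, where $J>1$. Draw $V_1,V_2,\dots$ independently from $\pi$. Accept $V_l$ with probability $\nu(V_l)/(J\pi(V_l))$, using independent coins, and let $L$ be the first accepted index. Then $V_L\sim\nu$. Moreover, for every integer $N\ge1$ and every function $g\ge0$,

$$\mathbb E\Bigg[\sum_{l<L,\ l\equiv L\ (\mathrm{mod}\ N)}g(V_l)\ \Bigg|\ V_L\Bigg]\le\frac JN\sum_v\pi(v)g(v).\tag{6}$$

*Proof:* A trial produces $v$ and is accepted with probability $\nu(v)/J$. So $L$ is geometric with mean $J$, and $V_L$ has law $\nu$ and is independent of $(L,V_1,\dots,V_{L-1})$. Given $L$, each rejected sample has law
$$\frac{\pi-\nu/J}{1-1/J}\le\frac J{J-1}\,\pi .$$
The sum has $\lfloor (L-1)/N\rfloor$ terms, which is at most $(J-1)/N$ on average. Multiplying the two bounds gives (6). ■

*Proof of Theorem 1:* **Outerbound**: By Fano's inequality, a reliable sequence of codes satisfies

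$$H(W|\mathbf YSF\mathbf Q)\le n\delta_n,\qquad\delta_n\to0.\tag{7}$$

Let $B=A^c$. Since $(W_B,F)$ determines $\mathbf X_B$, and $(W,F)\to(\mathbf X,\mathbf Q)\to(\mathbf Y,S)$ is a Markov chain,

$$n(R_A-\delta_n)^+\le I(W_A;\mathbf YS|W_BF\mathbf Q)\le H(\mathbf YS|\mathbf X_B\mathbf Q)-H(\mathbf YS|\mathbf X\mathbf Q).\tag{8}$$

We match these two entropies to the two brackets in (5). Let $T$ be an independent uniform time. As in [1], put

$$Q=(T,\mathbf Q),\qquad (X,Y,Z)=(X_T,Y_T,Z_T),\qquad U=(S,X^{\setminus T},Y^{\setminus T},Z^{T-1}).$$

Given $Q$, the variable $U$ is a function of $Z_T$ and of letters at other times. By (1), the joint law therefore has the form (4). Also by (1), $H(\mathbf Y|\mathbf X_B\mathbf Q)=nh_B$ for every $B\subseteq\mathcal M$. Since $S$ is a function of $(\mathbf Z,\mathbf Q)$, the chain rule and (1) give

$$\begin{aligned}H(S|\mathbf X_B\mathbf Y\mathbf Q)&=\sum_t I(S;Z_t|\mathbf X_B\mathbf YZ^{t-1}\mathbf Q)\\&=\sum_t I(SX_B^{\setminus t}Y^{\setminus t}Z^{t-1};Z_t|X_{B,t}Y_t\mathbf Q)\ \le\ nr_B,\end{aligned}\tag{9}$$

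with equality when $B=\mathcal M$. The left side of (9) is also at most $nC$. Hence the right side of (8) is at most $nf(A)$. The rates $(R_i-\delta_n)^+$ thus satisfy (5) for every $A$, and they converge to $R_i$.

**Achievability**: Fix a distribution (4) and rates that satisfy (5). After scaling the rates by a factor arbitrarily close to 1, we can choose $\epsilon>0$ so that $R_A+5\epsilon<f(A)$ whenever $R_A>0$. Below, $p$ applied to sequences refers to the $n$-fold product of (4). Set

$$r=I(U;Z|Q),\qquad N=\lfloor2^{nC}\rfloor,\qquad J=2^{n(r+2\epsilon)},\qquad\tau=2^{n(r-r_{\mathcal M}-h_{\mathcal M}-2\epsilon)}.$$

For each $(\mathbf z,\mathbf q)$, choose a distribution $\nu(\cdot|\mathbf z,\mathbf q)$ with

$$\min\{p(\mathbf u|\mathbf z,\mathbf q),\,Jp(\mathbf u|\mathbf q)\}\le\nu(\mathbf u|\mathbf z,\mathbf q)\le Jp(\mathbf u|\mathbf q)\quad\text{for all }\mathbf u.\tag{10}$$

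One exists because the left side sums to at most 1 and the right side sums to $J>1$.

*Codebook generation:* Draw $\mathbf Q$ i.i.d. from $p(q)$, and draw the source codebooks as the model requires. Independently, for each $\mathbf q$, give the relay and the destination a list $\mathbf U_1,\mathbf U_2,\dots$ drawn i.i.d. from $p(\mathbf u|\mathbf q)$.

*Encoding:* The relay runs the sampler of Lemma 1 on this list with target $\nu(\cdot|\mathbf z,\mathbf q)$. It sends $S=L\bmod N$.

*Decoding:* The destination goes through the indices $l\equiv S\pmod N$ in increasing order. It stops at the first $l$ for which some message tuple $w$ has score

$$\Lambda(w,l):=\frac{p(\mathbf y,\mathbf U_l|\mathbf X(w),\mathbf q)}{p(\mathbf U_l|\mathbf q)}\ge\tau,$$

and outputs such a $w$. If there is no such $l$, it outputs a fixed tuple.

*Error analysis:* Consider the probabilities

$$p(\mathbf u|\mathbf q),\quad p(\mathbf u|\mathbf z,\mathbf q),\quad p(\mathbf y|\mathbf x_B,\mathbf q),\quad p(\mathbf y,\mathbf u|\mathbf x_B,\mathbf q)\qquad(B\subseteq\mathcal M).$$

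Call $(\mathbf q,\mathbf x,\mathbf y,\mathbf z,\mathbf u)$ *typical* if each of them is within a factor $2^{n\epsilon}$ of $2^{-nH}$, where $H$ is the corresponding conditional entropy. By the law of large numbers, the typical tuples have total $p$-probability tending to 1.

On a typical tuple, $p(\mathbf u|\mathbf z,\mathbf q)\le Jp(\mathbf u|\mathbf q)$. By (10), the probability $p(\mathbf q,\mathbf x,\mathbf y,\mathbf z)\,\nu(\mathbf u|\mathbf z,\mathbf q)$ that the scheme produces this tuple is then at least its $p$-probability. So $(\mathbf Q,\mathbf X,\mathbf Y,\mathbf Z,\mathbf U_L)$ is typical with probability tending to 1.

Condition on $W$ and on a typical value of this tuple. For every $B$, we have $H(U|Q)-H(YU|X_BQ)=r-r_B-h_B$, and so

$$2^{n(r-r_B-h_B-2\epsilon)}\le\frac{p(\mathbf y,\mathbf u|\mathbf x_B,\mathbf q)}{p(\mathbf u|\mathbf q)}\le2^{n(r-r_B-h_B+2\epsilon)}.\tag{11}$$

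Taking $B=\mathcal M$ gives $\Lambda(W,L)\ge\tau$, so the decoder stops no later than $L$. An error therefore requires $\Lambda(w,l)\ge\tau$ for some $w\ne W$ and some $l\le L$ with $l\equiv L\pmod N$.

Fix a tuple $w$ that differs from $W$ exactly in the coordinates $A$, and let $B=A^c$. Its codewords $\mathbf X_A(w_A)$ were not sent. Under our conditioning they are independent of the sampler and have law $p(\mathbf x_A|\mathbf q)=p(\mathbf x_A|\mathbf x_B,\mathbf q)$. Averaging over them turns $\Lambda(w,l)$ into $g(\mathbf U_l)$, where

$$g(\mathbf v)=\frac{p(\mathbf y,\mathbf v|\mathbf x_B,\mathbf q)}{p(\mathbf v|\mathbf q)}.$$

Given $(\mathbf Z,\mathbf Q)$, the sampler is independent of $(W,\mathbf X,\mathbf Y)$, so Lemma 1 applies. It gives

$$\begin{aligned}\mathbb E\sum_{l\le L,\ l\equiv L}\Lambda(w,l)&\le g(\mathbf u)+\frac JN\,p(\mathbf y|\mathbf x_B,\mathbf q)\\&\le2^{n(r-r_B-h_B+2\epsilon)}+2\cdot2^{n(r-C-h_B+3\epsilon)}\\&\le3\tau\,2^{-n(f(A)-5\epsilon)}.\end{aligned}\tag{12}$$

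The second line uses typicality and $N\ge2^{nC}/2$. There are at most $2^{nR_A}$ such tuples $w$, and none if $R_A=0$. By Markov's inequality, the conditional error probability is at most

$$3\sum_{A:\,R_A>0}2^{n(R_A-f(A)+5\epsilon)}\longrightarrow0.\tag{13}$$

Finally, realize the relay's coins as independent uniform variables on $[0,1]$. Fix values of these variables and of the lists for which the error probability is at most its average and the sampler stops for every $(\mathbf z,\mathbf q)$. The second requirement holds almost surely. The relay is now a deterministic function of $(\mathbf Z,\mathbf Q)$, and the law of the source codebooks is unchanged. ■

*Remark 1:* The scheme is a form of GCF in which residue classes serve as bins. In (12), the accepted word gives (2) and the rejected words give (3). The usual analysis must account for the dependence among the selected index, its bin and the other words in that bin. Here the law of the competing words is explicit. The bound $J/N$ on their expected number may be smaller than 1, so a large link capacity needs no separate treatment.

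*Remark 2:* The case $B=\mathcal M$ of (9) is the computation that [1] uses for (3). Allowing any $B$ yields (2) as well. The second single-letterization in [1], which expands the entropy of the inputs, is therefore unnecessary.

### B. Extension to $M>2$ Sources

The proof never used $M=2$, so it also establishes the following result.

*Corollary 1 ([1, Corollary 1]):* Theorem 1 holds for every $M\ge1$.

## IV. Capacity Regions for Networks with Several Destinations

Let $f_k(A)$ be the quantity in (5) with $(Y_k,U_k,C_k)$ in place of $(Y,U,C)$. In this section, the region *defined by* a family of inequalities is the closure of the set of nonnegative rates that satisfy them under some distribution

$$p(q)\prod_i p(x_i|q)\;p(y_1,\dots,y_K,z|x)\prod_k p(u_k|z,q).\tag{14}$$

### A. Multicast Networks

*Corollary 2 ([1, Corollary 2]):* The multicast capacity region is defined by $R_A\le f_k(A)$ for all $k$ and all nonempty $A\subseteq\mathcal M$.

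*Proof:* For achievability, the relay runs one sampler for each destination, and we add the $K$ error probabilities. For the converse, apply (7)–(9) at each destination. The variable $Q=(T,\mathbf Q)$ is the same for all of them. Each $f_k$ involves only its own test channel $p(u_k|z,q)$, so the test channels may be combined as the product in (14). ■

### B. The Primitive Interference Relay Channel

Now let $M=K=2$, with unicast transmission.

*Theorem 2 ([1, Theorem 2]):* Suppose that, for all $p(x_1)p(x_2)$,

$$I(X_1;Y_1Z|X_2)\le I(X_1;Y_2|X_2),\qquad I(X_2;Y_2Z|X_1)\le I(X_2;Y_1|X_1).\tag{15}$$

Then the capacity region is defined by $R_k\le f_k(\{k\})$ and $R_1+R_2\le f_k(\{1,2\})$ for $k=1,2$.

The converse uses the standard multi-letter form of the strong interference condition [17]. A proof is included in the Appendix.

*Lemma 2:* Under (15), every code satisfies $H(W_1|\mathbf Y_2W_2F\mathbf Q)\le H(W_1|\mathbf Y_1\mathbf ZW_2F\mathbf Q)$, and likewise with the indices 1 and 2 exchanged.

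*Proof of Theorem 2:* For achievability, use the scheme of Corollary 2. Destination $k$ errs only if its output differs from $W$ in coordinate $k$. Thus only the sets $A$ that contain $k$ appear in its bound (13).

For the converse, $S_1$ is a function of $(\mathbf Z,\mathbf Q)$. Lemma 2 and Fano's inequality therefore give

$$H(W_1W_2|\mathbf Y_2S_2F\mathbf Q)\le H(W_2|\mathbf Y_2S_2F\mathbf Q)+H(W_1|\mathbf Y_1S_1F\mathbf Q)=o(n).$$

So (7) holds at destination 2, and by symmetry at destination 1. The converse of Corollary 2 used reliability only through (7), so all its bounds apply. ■

## V. Conclusion

We have proved the capacity theorems of [1] from basic entropy inequalities, the law of large numbers and Markov's inequality. The main simplification is to let the relay report a rejection sampling time modulo $N$. The accepted word then has a prescribed law, and its competitors have a known law and a known expected number. Both families of rate constraints follow from the single estimate (12), and both are shown to be necessary by the single expansion (9).

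## Appendix
## Proof of Lemma 2

Write $G=(Y_1,Z)$ and $D=(W_2,F,\mathbf Q)$. We replace $\mathbf G$ by $\mathbf Y_2$ one letter at a time. Let

$$a_t=H(W_1|D,Y_2^t,G_{t+1}^n),\qquad E_t=(D,Y_2^{t-1},G_{t+1}^n).$$

The pair $(W_1,E_t)$ determines the inputs at time $t$, and given this pair the outputs at time $t$ follow the channel law. Also, $E_t$ alone determines $X_{2,t}$. Hence

$$\begin{aligned}a_{t-1}-a_t&=I(W_1;Y_{2,t}|E_t)-I(W_1;G_t|E_t)\\&=I(X_{1,t};Y_{2,t}|E_t)-I(X_{1,t};G_t|E_t).\end{aligned}$$

For each value of $E_t$, the input $X_{2,t}$ is constant, so the input law is a product and (15) applies. Thus $a_t\le a_{t-1}$ for every $t$. It follows that $a_n\le a_0$, which is the claim. The other inequality is symmetric. ■

## References

[1] Y. Tian and A. Yener, "Relaying for multiuser networks in the absence of codebook information," arXiv:1201.1941, 2012.

[2] A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, 2008.

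[3] O. Simeone, E. Erkip, and S. Shamai, "On codebook information for interference relay channels with out-of-band relaying," *IEEE Trans. Inf. Theory*, 2011.

[4] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[5] I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," *IEEE Trans. Inf. Theory*, 2019.

[6] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

[7] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," arXiv:1203.0730, 2012.

[8] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616, 2018.

[9] Y. Liu and C. T. Li, "One-shot coding over general noisy networks," arXiv:2402.06021, 2024.

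[10] Y. Liu, S. Heidari Advary, and C. T. Li, "Nonasymptotic oblivious relaying and variable-length noisy lossy source coding," arXiv:2501.13582, 2025.

[11] P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan, "The communication complexity of correlation," *IEEE Trans. Inf. Theory*, 2010.

[12] A. Block and Y. Polyanskiy, "The sample complexity of approximate rejection sampling with applications to smoothed online learning," in *Proc. COLT*, 2023.

[13] M. Braverman and A. Rao, "Information equals amortized communication," arXiv:1106.3595, 2011.

[14] B. Phan and A. Khisti, "Channel simulation and distributed compression with ensemble rejection sampling," arXiv:2510.05552, 2025.

[15] B. Phan, A. Khisti, and C. Louizos, "Importance matching lemma for lossy compression with side information," arXiv:2401.02609, 2024.

[16] C. E. Shannon, "Certain results in coding theory for noisy channels," *Information and Control*, 1957.

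[17] M. H. M. Costa and A. El Gamal, "The capacity region of the discrete memoryless interference channel with strong interference," *IEEE Trans. Inf. Theory*, 1987.
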